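\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\rng}{rng}
\newcommand{\E}{\mathcal{E}_\lambda}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Inc}{\mathrm{Inc}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ka}{\kappa}
\newcommand{\restr}{\upharpoonright}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\title{Unsolvable word problems and arithmetic in left distributive algebras of elementary embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Under the large cardinal axiom I3, the nontrivial elementary embeddings of a rank $V_\lambda$ into itself form a left distributive algebra $\E$. By a theorem of Laver, its one-generated subalgebras are free and have solvable word problem. Cramer, Ho, Miller Edwards and Trang asked whether its finitely generated subalgebras likewise embed into a simply definable structure. We give a negative answer. There are continuum many two-generated subalgebras up to isomorphism, so no countable structure contains them all, and under I2 their word problems realize every Turing degree. The obstruction is also visible in finite fragments: under I3, solvability of finite systems of equations in $\E$ is $\Sigma^1_1$-hard, and $\E$ interprets true second order arithmetic.
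\end{abstract}

\section{Introduction}

The left distributive law $x(yz)=(xy)(xz)$ is familiar from conjugation in groups and from colorings of knots and braids. It also appears near the top of the large cardinal hierarchy. Let $\E$ be the set of nontrivial elementary embeddings from $V_\lambda$ to itself, where $\lambda$ is a limit ordinal; the axiom I3 says that some $\E$ is nonempty. One such embedding can be \emph{applied} to another, and this operation makes $\E$ a left distributive algebra.

The one-generated subalgebras of $\E$ are completely understood. Laver \cite{L92} proved that each is free and deduced that the free algebra has solvable word problem, a conclusion that Dehornoy \cite{D94} later reached in ZFC. Progress on several generators is recent. Brooke-Taylor, Cramer and Miller Edwards \cite{BCM} obtained a free two-generated subalgebra from the stronger axiom I2. Cramer, Ho, Miller Edwards and Trang \cite{CHMT} then showed, from large cardinals, that the finitely generated free algebras all satisfy the same existential sentences. They also constructed a canonical extension of the one-generated free algebra which accommodates certain further algebras of embeddings.

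That construction is motivated by a question in \cite[Section 1]{CHMT}: does the algebra generated by an arbitrary finite set of rank-to-rank embeddings embed into a simply definable structure, as it does for one embedding? The phrase ``simply definable'' is informal. There are at most $2^{\aleph_0}$ finitely generated algebras up to isomorphism, so for trivial reasons one algebra of that size contains all those that occur. An analogue of Laver's theorem should give a countable structure, or at least a simple description of the finite configurations that occur in $\E$.

Our main results show that neither exists. Assuming I3, no structure of size less than $2^{\aleph_0}$ contains all the two-generated subalgebras of $\E$ (Theorem \ref{continuum}). Assuming I2, every Turing degree is the degree of the word problem of such a subalgebra (Theorem \ref{degrees}). Assuming I3 again, the set of finite systems of equations solvable in $\E$ is $\Sigma^1_1$-hard (Theorem \ref{hard}), so the conditional laws of elementary embeddings have no hyperarithmetical axiomatization. Finally, $\E$ interprets the standard model of second order arithmetic (Theorem \ref{arith}). We know of no earlier undecidability result for $\E$.

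The argument runs as follows. The free generators of \cite{BCM} are infinite composites of the right powers of one embedding, chosen so that their ranges miss alternate intervals of its critical sequence. We allow an arbitrary pattern of missed intervals and obtain a copy, inside $\E\cup\{\id\}$, of the monoid of all increasing functions on $\omega$. The pattern can be read back from the equations that the embeddings satisfy. We also observe that a composite of this kind solves a fixed point equation, and that this equation is solvable exactly when two critical points are in a given order. Together these facts let the algebra quantify over real numbers.

Several ingredients come from elsewhere. Infinite composites were introduced by Laver \cite{L97}, and Ben-Neria and M\"uller \cite{BNM} iterate along sparse sequences of right powers to build chains in the Mitchell order. Algebraic treatments of the order of critical points, in other settings, appear in \cite{DJ,VN}. The coding of machines by affine maps is due to Minsky \cite{M} and Conway \cite{C}, and the use of a recurrence condition to reach $\Sigma^1_1$ follows Harel \cite{H}.

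Sections \ref{LD} and \ref{emb} collect the background, and Section \ref{tools} develops the two tools just described. We treat two-generated algebras in Section \ref{two}, systems of equations in Section \ref{eqs}, and arithmetic in Section \ref{trans}.

\section{Left Distributive Algebras}\label{LD}

We write the operation as juxtaposition and associate to the left, so that $xyz$ means $(xy)z$. For terms $s$ and $t$ we write $s\equiv_{LD}t$ if $s=t$ follows from the left distributive law. The \emph{right powers} of $x$ are $x^{(0)}=x$ and $x^{(n+1)}=x^{(n)}x^{(n)}$. An induction gives
\[
x^{(m)}x^{(n)}\equiv_{LD}x^{(n+1)}\quad(m\le n),\qquad (yx)^{(n)}\equiv_{LD}y\,x^{(n)}.
\]
We denote by $\A_a$ and $\A_{a,b}$ the subalgebras generated by the indicated elements. The \emph{word problem} of $\A_{a,b}$ is the set of pairs of terms $s(x,y)$, $t(x,y)$ with $s(a,b)=t(a,b)$. A \emph{quasi-identity} is a universal sentence saying that finitely many equations imply another.

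\begin{thm}[Dehornoy \cite{D94}, {\cite[Chapter V]{D00}}]\label{dehornoy}
The relation $\equiv_{LD}$ is decidable, for terms in any number of variables.
\end{thm}

Complexity classes of sets of natural numbers are lightface. We use the standard fact that the set of indices of primitive recursive subtrees of $\omega^{<\omega}$ with an infinite branch is $\Sigma^1_1$-complete \cite[Chapter 16]{R}.

\section{Rank-to-Rank Elementary Embeddings}\label{emb}

From now on $\E$ is assumed nonempty. It is regarded as an algebra with the single operation of application,
\[
k\ell=\bigcup_{\alpha<\lambda}k(\ell\restr V_\alpha).
\]
The same formula makes sense if $k$ or $\ell$ is the identity. We write $k^n$ for the $n$-fold composite. Elementarity yields
\[
k\circ\ell=(k\ell)\circ k,\qquad (k\circ\ell)m=k(\ell m),\qquad k(\ell\circ m)=(k\ell)\circ(km),
\]
as well as $\crit(k\ell)=k(\crit\ell)$; see \cite{L92,D00}.

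The \emph{critical sequence} of $j\in\E$ is given by $\ka_n=j^n(\crit j)=\crit j^{(n)}$. By Kunen's theorem it is cofinal in $\lambda$ \cite{K}. Hence $j$ moves every ordinal in $[\crit j,\lambda)$, and the iterates of any such ordinal are cofinal in $\lambda$. The critical sequence of $gj$ is $\langle g(\ka_n):n<\omega\rangle$. We also have
\begin{equation}\label{powers}
j^{(m)}(\ka_n)=\begin{cases}\ka_n&\text{if }n<m,\\ \ka_{n+1}&\text{if }n\ge m.\end{cases}
\end{equation}

The next two results are needed only for Theorem \ref{degrees}. For a limit ordinal $\gamma<\lambda$, write $k\equiv_\gamma\ell$ if $k(a)\cap V_\gamma=\ell(a)\cap V_\gamma$ for all $a\in V_\gamma$. These relations become finer as $\gamma$ grows, and distinct embeddings are inequivalent for large $\gamma$.

\begin{thm}[Laver \cite{L95}, using a theorem of Steel]\label{laver}
Each $\equiv_\gamma$ is a congruence on $\E\cup\{\id\}$ for application and composition. For $j\in\E$, the critical points of the members of $\A_j$ form a sequence $\gamma_0<\gamma_1<\cdots$ cofinal in $\lambda$. Modulo $\equiv_{\gamma_n}$, the closure of $\{j\}$ under both operations is the $n$th Laver table, with $j$ as its generator. This is a finite algebra whose two operations are computable uniformly in $n$.
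\end{thm}

The axiom I2 says that, for some $\lambda$, some $j\in\E$ is \emph{$\Sigma^1_1$-elementary}, that is, preserves second order existential statements about subsets of $V_\lambda$ in both directions.

\begin{thm}[Brooke-Taylor, Cramer and Miller Edwards {\cite[Section 5]{BCM}}]\label{free}
If $j\in\E$ is $\Sigma^1_1$-elementary, then
\[
k=j\circ j^{(1)}\circ j^{(2)}\circ\cdots\qquad\text{and}\qquad \ell=j^{(1)}\circ j^{(2)}\circ\cdots
\]
freely generate a free left distributive algebra.
\end{thm}

\section{Technical Tools: Infinite Composites and Critical Points}\label{tools}

Suppose that $g_0,g_1,\ldots\in\E$ have critical points tending to $\lambda$. On each $V_\alpha$ with $\alpha<\lambda$, the maps $g_0\circ\cdots\circ g_n$ eventually agree. Their limit $G=g_0\circ g_1\circ\cdots$ is therefore a member of $\E$. For $v\in\E$ we have
\begin{equation}\label{distribute}
vG=(vg_0)\circ(vg_1)\circ\cdots,
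\end{equation}
as one sees by applying $v$ to the equality $G\restr V_\alpha=(g_0\circ\cdots\circ g_n)\restr V_\alpha$ for large $n$.

Our first tool expresses the order of critical points by a single equation.

\begin{prop}\label{order}
For $u,v\in\E$, we have $\crit v\le\crit u$ if and only if there is $y\in\E$ such that
\[
yu=u\bigl((vy)u\bigr).
\]
\end{prop}

\begin{proof}
Let $\mu=\crit u$, and suppose first that $\crit v\le\mu$. Put $u_0=u$ and $u_{n+1}=vu_n$. The critical points $\crit u_n=v^n(\mu)$ tend to $\lambda$, so we may form $y=u_0\circ u_1\circ\cdots$. By \eqref{distribute}, $vy=u_1\circ u_2\circ\cdots$. Thus $y=u\circ(vy)$, and applying both sides to $u$ gives the equation.

Now suppose that $\mu<\crit v$, and let $y\in\E$ be arbitrary. The critical point of $yu$ is $y(\mu)$. Since $v(\mu)=\mu$, that of $u((vy)u)$ is
\[
u\bigl((vy)(v(\mu))\bigr)=u\bigl(v(y(\mu))\bigr)\ge u(y(\mu))>y(\mu).
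\]
The last inequality holds because $y(\mu)\ge\crit u$. So the equation fails.
\end{proof}

For $u=v=j$, the solution just constructed is the embedding $k$ of Theorem \ref{free}. Our second tool generalizes $k$ in another direction. Let $\Inc$ be the monoid of strictly increasing functions from $\omega$ to $\omega$, and let $\partial_m\in\Inc$ be the function with range $\omega\setminus\{m\}$.

\begin{prop}\label{inc}
Let $j\in\E$ have critical sequence $\langle\ka_n:n<\omega\rangle$. There is a map $e\mapsto J_e$ from $\Inc$ to $\E\cup\{\id\}$ with the following properties.
\begin{enumerate}
\item $J_{\id}=\id$, $J_{\partial_m}=j^{(m)}$, and $J_{e\circ f}=J_e\circ J_f$.
\item $J_e(\ka_n)=\ka_{e(n)}$ for all $n$. In particular, $J_e\in\E$ if $e\neq\id$.
\item $J_e\restr V_{\ka_n}$ depends only on $e\restr n$.
\item If $m\notin\rng e$, then $J_e=j^{(m)}\circ J_{e'}$ for some $e'\in\Inc$, and the range of $J_e$ is disjoint from $[\ka_m,\ka_{m+1})$.
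\end{enumerate}
\end{prop}

\begin{proof}
Suppose first that the range of $e$ omits only finitely many numbers $b_0<\cdots<b_{r-1}$. Then $e=\partial_{b_{r-1}}\circ\cdots\circ\partial_{b_0}$, and this is the only expression for $e$ with strictly decreasing indices. Put
\[
J_e=j^{(b_{r-1})}\circ\cdots\circ j^{(b_0)}.
\]
For $m\le n$ we have the familiar coface identity and its counterpart for right powers:
\[
\partial_m\circ\partial_n=\partial_{n+1}\circ\partial_m,\qquad
j^{(m)}\circ j^{(n)}=j^{(n+1)}\circ j^{(m)}.
\]
A letter placed to the left of a strictly decreasing word can be moved to the right by these identities until the word is again strictly decreasing. This proves (1) for functions with cofinite range. For these functions (2) follows from \eqref{powers}.

Now let $e$ be arbitrary. Put $e_0=\id$. For $n>0$, let $e_n$ agree with $e$ below $n$ and satisfy $e_n(i)=e_n(i-1)+1$ for $i\ge n$. Then $e_{n+1}$ is obtained from $e_n$ by composing on the left with the maps $\partial_m$ for $e_n(n)\le m<e(n)$. The embedding $J_{e_n}$ sends $V_{\ka_n}$ into $V_{\ka_{e_n(n)}}$, and each corresponding $j^{(m)}$ is the identity on that set. Hence all the $J_{e_p}$ with $p\ge n$ agree on $V_{\ka_n}$.

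Let $J_e$ be their pointwise limit. It is elementary, it agrees with the earlier definition when the range of $e$ is cofinite, and it satisfies (2) and (3). For (1), take $a\in V_{\ka_n}$ and put $p=f(n)$. Then $J_f(a)\in V_{\ka_p}$, and $e_p\circ f_n$ agrees with $e\circ f$ below $n$. Therefore
\[
J_e(J_f(a))=J_{e_p}(J_{f_n}(a))=J_{e_p\circ f_n}(a)=J_{e\circ f}(a).
\]
Finally, if $m\notin\rng e$ then $e=\partial_m\circ e'$ for some $e'$. The embedding $j^{(m)}$ sends its critical point $\ka_m$ to $\ka_{m+1}$, so (4) follows.
\end{proof}

\section{Constructing two-generated algebras with prescribed word problem}\label{two}

We now recover the range of $e$ from equations. The equation $gb=ggb$ is the usual test for whether $b$ lies in the range of $g$; compare \cite{BCM,CHMT}.

\begin{prop}\label{code}
Let $j\in\E$, $e\in\Inc$ and $m<\omega$.
\begin{enumerate}
\item If $m\notin\rng e$, then $j^{(m)}(J_eu)=j^{(m+1)}(J_eu)$ for every $u\in\E$.
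\item If $m\in\rng e$, then $j^{(m)}(J_ej)\neq j^{(m+1)}(J_ej)$.
\end{enumerate}
\end{prop}

\begin{proof}
For (1), write $g=j^{(m)}$. By Proposition \ref{inc}(4), $J_eu=gu'$ for some $u'\in\E$, and $g(gu')=(gg)(gu')$.

For (2), let $m=e(n)$. The $n$th term of the critical sequence of $J_ej$ is $\ka_m$. By \eqref{powers}, the $n$th term is $\ka_{m+1}$ for $j^{(m)}(J_ej)$, and it is $\ka_m$ for $j^{(m+1)}(J_ej)$.
\end{proof}

\begin{thm}\label{continuum}
Up to isomorphism, $\E$ has exactly $2^{\aleph_0}$ two-generated subalgebras. No algebra of size less than $2^{\aleph_0}$ contains a copy of each of them.
\end{thm}

\begin{proof}
By Proposition \ref{code}, distinct $e\in\Inc$ give pairs $(j,J_ej)$ satisfying distinct sets of equations. The pairs in an algebra $B$ account for at most $|B|^2$ such sets. This proves the second claim. It also shows that each isomorphism class accounts for only countably many $e$, which gives the first.
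\end{proof}

The word problem of $\A_{j,J_ej}$ computes $e$, but it might be harder than $e$. To control it exactly, we start from a free pair and make the set of omitted intervals very sparse.

\begin{thm}\label{degrees}
Suppose that some $j\in\E$ is $\Sigma^1_1$-elementary. For every $X\in 2^\omega$ there are $k,b\in\E$ such that the word problem of $\A_{k,b}$ is Turing equivalent to $X$.
\end{thm}

\begin{proof}
Let $k$ and $\ell$ be as in Theorem \ref{free}. Let $\ka_n$ and $\gamma_n$ be the sequences associated with $j$, so that $\gamma_n\le\ka_n$. On $V_{\ka_n}$ the embeddings $k$ and $\ell$ agree with $j\circ\cdots\circ j^{(n)}$ and $j^{(1)}\circ\cdots\circ j^{(n+1)}$ respectively. By Theorem \ref{laver}, the relation
\begin{equation}\label{decide}
s(k,\ell)\equiv_{\gamma_n}t(k,\ell)
\end{equation}
is therefore decidable in $s$, $t$ and $n$.

Apply Proposition \ref{inc} to $k$, and call the resulting embeddings $K_e$. Since $k(\ka_n)=\ka_{2n+1}$, the critical sequence $\langle\mu_n:n<\omega\rangle$ of $k$ satisfies $\mu_n\ge\ka_n\ge\gamma_n$. For a coinfinite set $F\subseteq\omega$, let $e_F$ enumerate $\omega\setminus F$. If $F=\{m_0<\cdots<m_{r-1}\}$ is finite, let
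\[
w_F(x,y)=x^{(m_{r-1})}\bigl(\cdots(x^{(m_0)}y)\cdots\bigr),
\]
with $w_\emptyset=y$. Then $w_F(k,u)=K_{e_F}u$ for all $u\in\E$.

Fix a computable list $(s_i,t_i)$ of all pairs of terms in $x$ and $y$. For finite $F$, let $N(F)$ be the least $n$ such that, for every $i\le|F|$,
\[
s_i(x,w_F)\not\equiv_{LD}t_i(x,w_F)
\quad\Longrightarrow\quad
s_i(k,w_F(k,\ell))\not\equiv_{\gamma_n}t_i(k,w_F(k,\ell)).
\]
Such an $n$ exists because $k$ and $\ell$ are free generators. The function $N$ is computable, by Theorem \ref{dehornoy} and the decidability of \eqref{decide}.

Define recursively $F_r=\{m_0,\ldots,m_{r-1}\}$ and
\[
m_r=2\bigl(r+N(F_r)+\max F_r+1\bigr)+X(r),
\]
where $\max\emptyset=0$. The set $B=\{m_r:r<\omega\}$ is coinfinite and Turing equivalent to $X$. Put $b=K_{e_B}\ell$. We claim that, whenever $i\le r$,
\begin{equation}\label{limit}
s_i(k,b)=t_i(k,b)\quad\Longleftrightarrow\quad s_i(x,w_{F_r})\equiv_{LD}t_i(x,w_{F_r}).
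\end{equation}

To see this, write $e_B=e_{F_r}\circ e'$ and $\ell'=K_{e'}\ell$. Then $b=w_{F_r}(k,\ell')$, which gives the implication from right to left. The function $e'$ is the identity below $m_r-r$, and hence below $n=N(F_r)$. By Proposition \ref{inc}(3), $K_{e'}$ is the identity on $V_{\mu_n}$. Thus $\ell'\equiv_{\gamma_n}\ell$, and so $b\equiv_{\gamma_n}w_{F_r}(k,\ell)$. If the right side of \eqref{limit} fails, the choice of $n$ now shows that $s_i(k,b)\not\equiv_{\gamma_n}t_i(k,b)$. This proves the claim.

Taking $r=i$ in \eqref{limit}, we see that $X$ computes the word problem. For the converse it suffices to prove that
\[
m\in B\quad\Longleftrightarrow\quad k^{(m)}b=k^{(m+1)}b.
\]
The forward implication is Proposition \ref{code}(1). Suppose that the equation holds. By \eqref{limit}, $x^{(m)}w_{F_r}\equiv_{LD}x^{(m+1)}w_{F_r}$ for large $r$. Substituting $k$ for both $x$ and $y$, and using Proposition \ref{code}(2), we obtain $m\in F_r$.
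\end{proof}

By \eqref{limit}, any finitely many equations and inequations true of $(k,b)$ are also true of a pair in the free algebra. The next section shows that the finite fragments of $\E$ as a whole are much more complicated.

\section{Constructing equations that detect infinite branches}\label{eqs}

We first put the problem of finding a branch through a tree into a form that increasing functions can express.

\begin{dfn}
An \emph{affine program} consists of a finite set $Q$ of states, including two called $0$ and $1$, and finitely many rules
\[
(q,ax+b)\to(q',a'x+b'),
\]
where $q,q'\in Q$, and $a,a'\ge1$ and $b,b'\ge0$ are integers. On any side of a rule whose state is $0$ or $1$, we require the coefficient of $x$ to be $2$. A family $\langle U_q:q\in Q\rangle$ of subsets of $\omega$ is \emph{closed} if, for every rule and every $n<\omega$, $an+b\in U_q$ implies $a'n+b'\in U_{q'}$.
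\end{dfn}

\begin{lem}\label{program}
From a primitive recursive tree $T\subseteq\omega^{<\omega}$ one can compute an affine program with the following properties.
\begin{enumerate}
\item If $T$ has an infinite branch, then some closed family has $\{n,n+1\}\subseteq U_1\setminus U_0$ for infinitely many even $n$.
\item If some closed family has $U_1\setminus U_0$ infinite, then $T$ has an infinite branch.
\end{enumerate}
\end{lem}

\begin{proof}
List $\omega^{<\omega}$ computably and without repetition as $\sigma_0,\sigma_1,\ldots$. Write $nEm$ if $\sigma_n\notin T$ or if $\sigma_n$ and $\sigma_m$ are incomparable. Take a nondeterministic register machine that guesses $m$, checks that $nEm$, and clears its workspace. More precisely, when started in state $q_{\rm in}$ with contents $(n,0,\ldots,0)$, it can reach its halting state $q_{\rm out}$ exactly with the contents $(m,0,\ldots,0)$ for which $nEm$.

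Code the contents $(r_1,r_2,\ldots)$ by $\prod_i p_i^{r_i}$, where $p_1=2,p_2=3,\ldots$ are the primes. An increment becomes a rule $(q,x)\to(q',p_ix)$, and a decrement becomes $(q,p_ix)\to(q',x)$. A successful zero test becomes the rules $(q,p_ix+b)\to(q',p_ix+b)$ for $0<b<p_i$. A jump becomes $(q,x)\to(q',x)$. Add new states $0$, $1$, $q_*$ and $q_{**}$, together with the following rules for $\varepsilon\in\{0,1\}$:
\begin{align*}
(1,2x+\varepsilon)&\to(q_{\rm in},x),&(q_{\rm out},x)&\to(0,2x+\varepsilon),\\
(1,2x+\varepsilon)&\to(q_*,x),&(q_*,2x)&\to(q_*,x),\\
(q_*,2x+3)&\to(q_{**},x),&(q_{**},x)&\to(q_{\rm out},x),\\
(q_{**},x)&\to(q_{**},x+1),&(q_{**},x+1)&\to(q_{**},x).
\end{align*}
If $\lfloor y/2\rfloor=2^n$, then $(1,y)$ never leads to the state $q_{**}$. It leads to $(0,y')$ exactly when $\lfloor y'/2\rfloor=2^m$ for some $m$ with $nEm$. If instead $\lfloor y/2\rfloor$ is positive and not a power of two, then $(1,y)$ leads through $q_{**}$ to every $(0,y')$.

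For (1), take the least closed family in which $U_1$ contains $2^{n+1}$ and $2^{n+1}+1$ for every $\sigma_n$ on the branch. By the preceding paragraph, none of these numbers enters $U_0$.

For (2), every $y\ge2$ in $U_1\setminus U_0$ must satisfy $\lfloor y/2\rfloor=2^n$ for some $n$. Infinitely many $n$ arise in this way, and $nEm$ fails for any two of them, distinct or not. The corresponding $\sigma_n$ form an infinite chain in $T$.
\end{proof}

Next we turn the program into a system of equations. Fix an unknown $s$. A \emph{word} is a formal composite $u=x_1\circ\cdots\circ x_r$ of unknowns, and $u[s]$ denotes the term $x_1(x_2(\cdots(x_rs)\cdots))$. For words $u$ and $v$, we write $u\approx v$ for the equation $u[s]=v[s]$. This is an equation in the language of application alone.

Take an unknown $m_a$ for every $a\ge2$ up to the largest coefficient of $x$ in the program, and let $m_1$ be the empty word. Let $\langle a,b\rangle$ be the word $s^b\circ m_a$. We write $u\prec v$ for the two equations
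\[
z\circ m_2\approx u,\qquad z\circ s\circ m_2\approx v,
\]
where $z$ is a new unknown at each use.

\begin{dfn}
Let $T$ be a primitive recursive tree, with program as in Lemma \ref{program}. The system $S_T$ has further unknowns $\theta$, $f$ and $c_q$ for $q\in Q$. It consists of the following equations.
\begin{enumerate}
\item[(S1)] For each unknown $m_a$, the equation $m_a\circ s\approx s^a\circ m_a$. We also include the equation of Proposition \ref{order}, with a new unknown, that expresses $\crit(m_as)\le\crit s$.
\item[(S2)] For each rule $(q,ax+b)\to(q',a'x+b')$, with new unknowns $h$ and $h'$,
\[
h\circ\theta\circ\langle a,b\rangle\approx h'\circ\theta\circ\langle a',b'\rangle,\qquad
h\circ c_q\circ\langle a,b\rangle\prec h'\circ c_{q'}\circ\langle a',b'\rangle.
\]
\item[(S3)] $c_0\circ s\circ f\prec\theta\circ f$ and $\theta\circ s\circ f\prec c_1\circ f$.
\end{enumerate}
\end{dfn}

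The idea is that $\theta$ serves as a threshold, and $U_q$ is the set of places where $c_q$ reaches it. An arbitrary solution need not consist of embeddings of the form $J_e$, and the next proof does not assume that it does.

\begin{lem}\label{sound}
If $S_T$ has a solution in $\E$, then $T$ has an infinite branch.
\end{lem}

\begin{proof}
Identify the unknowns with their values, and let $\langle\ka_n:n<\omega\rangle$ be the critical sequence of $s$. The critical sequence of $u[s]$ is $\langle u(\ka_n):n<\omega\rangle$, so $u\approx v$ implies $u(\ka_n)=v(\ka_n)$ for all $n$. By (S1), $m_a(\ka_0)=\ka_0$, and by induction $m_a(\ka_n)=\ka_{an}$. Hence $\langle a,b\rangle$ sends $\ka_n$ to $\ka_{an+b}$. It also follows that $u\prec v$ implies
\[
u(\ka_n)=z(\ka_{2n})<z(\ka_{2n+1})=v(\ka_n).
\]

Put $U_q=\{n:c_q(\ka_n)\ge\theta(\ka_n)\}$. Consider a rule as in (S2), and suppose that $an+b\in U_q$. Then
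\[
h'(\theta(\ka_{a'n+b'}))=h(\theta(\ka_{an+b}))\le h(c_q(\ka_{an+b}))<h'(c_{q'}(\ka_{a'n+b'})).
\]
Since $h'$ is increasing, $a'n+b'\in U_{q'}$. So the family is closed.

Given $i<\omega$, let $\beta=f(\ka_i)$, and choose $n\ge i$ with $\ka_n\le\beta<\ka_{n+1}$. Then $\beta<\ka_{n+1}\le s(\beta)$, so (S3) gives
\begin{gather*}
c_0(\ka_{n+1})\le c_0(s(\beta))<\theta(\beta)<\theta(\ka_{n+1}),\\
\theta(\ka_{n+1})\le\theta(s(\beta))<c_1(\beta)<c_1(\ka_{n+1}).
\end{gather*}
Thus $n+1\in U_1\setminus U_0$. As $i$ was arbitrary, this set is infinite, and Lemma \ref{program}(2) applies.
\end{proof}

\begin{lem}\label{complete}
If $T$ has an infinite branch, then $S_T$ has a solution in $\E$.
\end{lem}

\begin{proof}
We assign nonidentity members of $\Inc$ to the unknowns that occur in words, in such a way that each $\approx$ becomes an equality of functions. Fixing $j\in\E$ and replacing each function $e$ by $J_e$ then satisfies these equations, by Proposition \ref{inc}.

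Put $s(n)=n+1$ and $m_a(n)=an$. Then $m_a\circ s=s^a\circ m_a$. Moreover $J_s=j$ and $J_{m_a}$ fixes $\crit j$, so Proposition \ref{order} supplies the remaining unknowns of (S1). To satisfy a condition $u\prec v$, it now suffices to arrange that
\begin{equation}\label{interleave}
0<u(n)<v(n)<u(n+1)\qquad\text{for all }n,
\end{equation}
since we may then put $z(2n)=u(n)$ and $z(2n+1)=v(n)$.

Take a closed family as in Lemma \ref{program}(1), and let $f$ enumerate the even $n$ with $\{n,n+1\}\subseteq U_1\setminus U_0$. Put
\[
\theta(n)=4n+4,\qquad c_q(n)=\theta(n)+\delta_q(n).
\]
Here $\delta_q(n)$ is $1$ if $n\in U_q$ and $-1$ otherwise, except that for $n\in\rng f$ we set
\[
\delta_0(n)=-2,\quad\delta_0(n+1)=-5,\qquad\delta_1(n)=5,\quad\delta_1(n+1)=2.
\]
In all cases $\delta_q(n+1)\ge\delta_q(n)-3$, so $c_q\in\Inc$. Also $\delta_q(n)>0$ exactly when $n\in U_q$. For $n\in\rng f$ we have $c_0(n+1)=\theta(n)-1$ and $c_1(n)=\theta(n+1)+1$. Hence \eqref{interleave} holds for both conditions of (S3).

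It remains to treat a rule $(q,ax+b)\to(q',a'x+b')$. Let
\[
P_n=\{\theta(an+b),\,c_q(an+b)\}.
\]
We have $\max P_n<\min P_{n+1}$. Indeed, if $q\notin\{0,1\}$, then consecutive thresholds differ by at least $4$ and $|\delta_q|=1$. If $q\in\{0,1\}$, they differ by $8$, while $\delta_0$ takes values in $[-5,1]$ and $\delta_1$ in $[-1,5]$. The same reasoning applies to the other side of the rule.

For a large constant $L$, put $H_n=L(n+1)$ and prescribe
\begin{gather*}
h(\theta(an+b))=h'(\theta(a'n+b'))=H_n,\\
h(c_q(an+b))=\begin{cases}H_n+5&\text{if }an+b\in U_q,\\H_n-6&\text{otherwise,}\end{cases}\\
h'(c_{q'}(a'n+b'))=\begin{cases}H_n+6&\text{if }a'n+b'\in U_{q'},\\H_n-5&\text{otherwise.}\end{cases}
\end{gather*}
The two points of $P_n$ are at most $5$ apart, and the distance from $P_n$ to $P_{n+1}$ is bounded. So for large $L$ each of these partial functions is increasing, moves its least argument up, and does not shrink distances. Each therefore extends to a nonidentity member of $\Inc$.

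The first equation of (S2) holds by construction. The only pair of prescribed values that would violate \eqref{interleave} is $H_n+5$ for $h$ together with $H_n-5$ for $h'$. This pair does not occur, because the family is closed.
\end{proof}

The two lemmas combine to give the following theorem.

\begin{thm}\label{hard}
From a primitive recursive tree $T\subseteq\omega^{<\omega}$ one can compute a finite system $S_T$ of equations without constants such that, whenever $\E$ is nonempty, $S_T$ is solvable in $\E$ if and only if $T$ has an infinite branch. In particular, the set of finite systems solvable in $\E$ is $\Sigma^1_1$-hard.
\end{thm}

\begin{cor}
The set of quasi-identities true in $\E$ is $\Pi^1_1$-hard. It is therefore not the set of quasi-identities derivable from any hyperarithmetical set of first order axioms. No algebra with a hyperarithmetical multiplication table solves exactly the same finite systems as $\E$.
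\end{cor}

\begin{proof}
No $s\in\E$ satisfies $ss=s$. Hence $T$ is well-founded exactly when the quasi-identity ``$S_T$ implies $ss=s$'' holds in $\E$. On the other hand, the consequences of a hyperarithmetical theory form a hyperarithmetical set, as do the systems solvable in a hyperarithmetical algebra.
\end{proof}

\begin{cor}
For each recursive theory $\Gamma$ in the language of set theory, there is a finite system $S$ for which ZFC proves: if $\E$ is nonempty, then $S$ is solvable in $\E$ if and only if $\Gamma$ has an $\omega$-model.
\end{cor}

\begin{proof}
The existence of an $\omega$-model is a $\Sigma^1_1$ statement. It is therefore provably equivalent to the existence of an infinite branch through a primitive recursive tree.
\end{proof}

\section{Translation into Arithmetic}\label{trans}

With quantifiers available, the gaps in the range of an infinite composite let us define critical sequences exactly. Let $C=\{\crit u:u\in\E\}$. By Proposition \ref{order}, the ordered set $(C,<)$ is a definable quotient of $\E$. The action of $\E$ on $C$ is definable too, since $g(\crit u)=\crit(gu)$. We may therefore use both in first order formulas.

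\begin{lem}\label{sequence}
The relation ``$\alpha$ lies on the critical sequence of $j$'', for $\alpha\in C$ and $j\in\E$, is definable in $\E$ without parameters.
\end{lem}

\begin{proof}
For $g\in\E$, let $O_{j,g}$ be the set of $\beta\in C$ such that $\beta\ge\crit j$ and $j(\beta)$ is the least member of $g[C]$ that is at least $\beta$. Put
\[
N_{j,g}=\{\beta\in C:\beta\in O_{j,g}\text{ or }j(\beta)\in O_{j,g}\}.
\]
These sets are uniformly definable from $j$ and $g$.

Let $\langle\ka_n:n<\omega\rangle$ be the critical sequence of $j$, and consider $g=J_e$ with $e(n)=2n$. By Proposition \ref{inc}, $g[C]$ contains every $\ka_{2n}$ and misses every interval $[\ka_{2n+1},\ka_{2n+2})$. For $\beta\in C$ with $\beta\ge\ka_0$ there are three cases.
\begin{itemize}
\item If $\ka_{2n}\le\beta<\ka_{2n+1}$, then $j(\beta)\notin g[C]$, so $\beta\notin O_{j,g}$.
\item If $\beta=\ka_{2n+1}$, then $\beta\in O_{j,g}$.
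\item If $\ka_{2n+1}<\beta<\ka_{2n+2}$, then $\ka_{2n+2}$ lies in $g[C]\cap[\beta,j(\beta))$, so $\beta\notin O_{j,g}$.
\end{itemize}
So for this $g$ the set $N_{j,g}$ is exactly $\{\ka_n:n<\omega\}$. It follows that the critical sequence is the intersection of those sets $N_{j,g}$, for $g\in\E$, that contain $\crit j$ and are closed under $j$. This is a first order description.
\end{proof}

\begin{thm}\label{arith}
The algebra $\E$ interprets $(\omega,\mathcal P(\omega),+,\times,\in)$, uniformly in an arbitrary parameter $j\in\E$. Hence true second order arithmetic is many-one reducible to the first order theory of $\E$.
\end{thm}

\begin{proof}
By Lemma \ref{sequence}, the critical sequence of $j$ is a definable copy of $(\omega,<)$. The embeddings that map it into itself form a definable set, and each of them induces a nonidentity member of $\Inc$. By Proposition \ref{inc}(2), every nonidentity member of $\Inc$ is induced in this way. We may therefore quantify over these functions and evaluate them.

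For $a\ge1$, we have $a+b=c$ if and only if some such function $e$ satisfies $e(0)=a$, $e(b)=c$, and $e(n+1)=e(n)+1$ for all $n$. For $a\ge2$, we have $a\times b=c$ if and only if some such $e$ satisfies $e(0)=0$, $e(b)=c$, and $e(n+1)=e(n)+a$ for all $n$. The remaining values of $a$ are handled directly. Finally, every subset of $\omega$ has the form $\{n:e(n)=2n+1\}$ for some $e\in\Inc$ with $e(n)\in\{2n,2n+1\}$ for all $n$.

Since every $j$ works, the parameter can be quantified out when translating sentences.
\end{proof}

\begin{cor}
No algebra on $\omega$ whose operation is definable without parameters in second order arithmetic is elementarily equivalent to $\E$.
\end{cor}

\begin{proof}
The first order theory of such an algebra is itself definable in second order arithmetic. By Theorem \ref{arith} and Tarski's theorem on the undefinability of truth, the theory of $\E$ is not.
\end{proof}

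Theorems \ref{hard} and \ref{arith} give lower bounds that hold for every $\lambda$. We do not know whether these bounds are exact, or whether the set of systems solvable in $\E$ can depend on $\lambda$.

\end{document}
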